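\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newtheorem{corabc}[thmabc]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\sF}{\mathsf F}
\newcommand{\sz}{\mathsf z}
\newcommand{\se}{\mathsf e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
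\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}
\newcommand{\bd}{\mathbf d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\llb}{[\![}
\newcommand{\rrb}{]\!]}
\newcommand{\card}[1]{\lvert#1\rvert}
\DeclareMathOperator{\concnt}{k}
\DeclareMathOperator{\comm}{comm}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}

\title{Characters and conjugacy classes of free nilpotent groups:
  polynomiality and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-4em}

\begin{abstract}
  \small
  We study how the numbers of characters and conjugacy classes of finite free
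  nilpotent groups depend on the underlying prime.
  Over finite fields, we prove that the number of irreducible characters of
  each degree is a polynomial in the size of the field, and we give a formula
  for it in every class and rank.
  Over $\ZZ/p^n\ZZ$, polynomiality fails even for the total number of
  characters.
  For $n\ge 16$, all sufficiently large $c$, and every $d\ge 2$, the class
  number of the free $d$-generator group of class $c$ and exponent $p^n$ is not
  described by finitely many polynomials in $p$.
  Hence, class counting zeta functions of non-abelian free nilpotent groups of
  large class are never finitely uniform.
  The proof uses the elliptic curve $Y^2 = X^3+6X^2+2X$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation: classes and characters of free nilpotent groups}

A problem going back to Higman~\cite{Hig60} asks whether the number
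$\concnt(G)$ of conjugacy classes of a full unitriangular group $G$ over
$\FF_q$ is a polynomial in $q$.
The same question can be put for any unipotent group scheme.
In that generality, the answer is as bad as possible:
Rossmann~\cite{Ros22} showed that such class numbers encode the numbers of
points of arbitrary schemes.
For naturally occurring families, on the other hand, the arithmetic often
cancels. A striking instance is the uniformity theorem of Rossmann and
Voll~\cite{RV} for groups attached to graphs.
This article determines what happens for free nilpotent groups.

\paragraph{The group schemes $\sF_{c,d}$.}
Let $\ff_{c,d}$ be the free nilpotent Lie algebra of class $c$ on $d$
generators over $\ZZ[1/c!]$.
For a commutative $\ZZ[1/c!]$-algebra $A$, let $\sF_{c,d}(A)$ be the set
$\ff_{c,d}\otimes A$ with the Baker--Campbell--Hausdorff multiplication.
For a prime $p>c$, the Lazard correspondence identifies
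$\sF_{c,d}(\ZZ/p^n\ZZ)$ with the free group of rank $d$ in the variety of
groups of class at most $c$ and exponent dividing $p^n$.

\paragraph{Finite fields.}
Extending work of Ito and Mann~\cite{IM06}, O'Brien and Voll~\cite{OV15} counted
the conjugacy classes of $\sF_{c,d}(\FF_q)$ of each size and found
polynomials in $q$.
They also determined which character degrees occur.
The number of characters of a given degree is harder to get at, since it
counts points on a rank locus of a matrix of linear forms.
In \cite{OV15}, it is computed for $c=2$ and for a few small pairs $(c,d)$.

\begin{qu}
  \label{qu:char}
  How many irreducible characters of degree $q^e$ does $\sF_{c,d}(\FF_q)$
  have? Is this number a polynomial in $q$?
\end{qu}

\subsection{Background: class counting zeta functions and uniformity}

Let $\fO$ be a compact discrete valuation ring with maximal ideal $\fP$ and
residue field $\FF_q$, where $\gcd(q,c!)=1$.
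Following du~Sautoy~\cite{dS05}, consider the \emph{class counting zeta
function}
\[
  \mathsf Z^{\mathsf{cc}}_{\sF_{c,d}\otimes\fO}(T)
  := \sum_{n=0}^\infty \concnt\bigl(\sF_{c,d}(\fO/\fP^n)\bigr)T^n.
\]
It was found for $c=2$ by Lins~\cite{Lin20}; see also \cite{Ros20}.
Carnevale and Rossmann~\cite[Thm~E]{CR22} found it for $c=3$, and they also
computed it for $(c,d)=(4,2)$ and almost all residue characteristics.
In each of these cases, it is a single rational function of $q$ and $T$.
By \cite{OV15}, the coefficient of $T$ is a polynomial in $q$ for all $c$
and $d$.

\begin{qu}
  \label{qu:zeta}
  Is $\mathsf Z^{\mathsf{cc}}_{\sF_{c,d}\otimes\fO}(T)$ always a rational
  function of $q$ and $T$?
\end{qu}

This is the counterpart for conjugacy classes of the uniformity conjecture of
Grunewald, Segal, and Smith~\cite{GSS88} on subgroups and normal subgroups of
free nilpotent groups.
Du~Sautoy and Lee~\cite{dSL26} recently announced a counterexample for normal
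subgroups, with $(c,d)=(8,2)$. Their count depends on the number of roots of a
cubic modulo $p$.
We will rule out even that milder kind of behaviour for class numbers.

\begin{defn}
  A function $\phi$, defined for all large primes, is \emph{finitely uniform}
  if there are $f_1,\dotsc,f_m\in\QQ(X)$ such that
  $\phi(p)\in\{f_1(p),\dotsc,f_m(p)\}$ for all large primes $p$.
\end{defn}

The finitely uniform functions form a $\QQ(X)$-algebra. It contains all
functions that are polynomial on residue classes (PORC).

\subsection{Results I: character degrees over finite fields}
\label{ss:resultsI}

For a finite sequence $\bw=(w_1,\dotsc,w_r)$ of positive integers, define
integers $\ell_i(\bw)$ by Witt's identity
\[
  \prod_{i\ge 1}(1-X^i)^{\ell_i(\bw)} = 1 - X^{w_1}-\dotsb-X^{w_r}.
\]
Fix $c$ and write $D_i(\bw):=\ell_{i+1}(\bw)+\dotsb+\ell_c(\bw)$.
We call $\bw$ a \emph{type} if $1\le w_1\le\dotsb\le w_r\le c$; we allow $r=0$.
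Let $\bd$ be the type $(1,\dotsc,1)$ of length $d$.
Given a type $\bw$, let
\[
  b_j := \ell_{w_j}(w_1,\dotsc,w_{j-1}),\qquad
  t_j := \#\{i<j : w_i+w_j\le c\},
\]
and
\[
  S_{\bw}(X) := \prod_{j=1}^r X^{D_{w_j}(\bd)-D_{w_j}(\bw)}\,
  \frac{X^{\ell_{w_j}(\bd)}-X^{b_j}}{X^{\ell_{w_j}(\bw)}-X^{b_j}}.
\]
We will see that $S_{\bw}(X)\in\ZZ[X]$ and that $S_{\bw}(X)=0$ for almost all
$\bw$. Our first result answers Question~\ref{qu:char}.

\begin{thmabc}
  \label{thm:char}
  Let $c,d\ge 1$. The identity
  \[
    \sum_{e\ge 0}\ch_e(X)\,T^e =
    \sum_{\text{types }\bw} S_{\bw}(X)\,(X^{-1}T)^{D_0(\bd)-D_0(\bw)}
    \prod_{j=1}^r\bigl(X-X^{j+t_j-2}\,T\bigr)
  \]
  defines polynomials $\ch_e(X)\in\ZZ[X]$.
  For every prime power $q$ with $\gcd(q,c!)=1$, the group $\sF_{c,d}(\FF_q)$
  has exactly $\ch_e(q)$ irreducible complex characters of degree $q^e$.
\end{thmabc}

\begin{ex}
  For $c=d=2$, the types which contribute are $()$, $(1)$, $(2)$, $(1,2)$, and
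  $(1,1)$. Writing $\tau=T/q$, the sum becomes
  \[
    \tau^3+(q^2+q+1)\tau^2(q-\tau)+(q+1)\tau(q-\tau)(q-q\tau)
    +(q-\tau)(q-q^2\tau)=q^2+(q-1)T,
  \]
  as expected for the Heisenberg group.
\end{ex}

\subsection{Results II: class numbers over $\ZZ/p^n\ZZ$}

Our main result shows that this polynomiality does not survive the passage from
fields to rings, whatever the number of generators.

\begin{thmabc}
  \label{thm:main}
  For each $n\ge 16$, there exists $c_0(n)$ such that for all $c\ge c_0(n)$
  and all $d\ge 2$, the function
  \[
    p\mapsto \concnt\bigl(\sF_{c,d}(\ZZ/p^n\ZZ)\bigr)
  \]
  is not finitely uniform. In particular, it is not PORC.
\end{thmabc}

Looking at the coefficient of $T^{16}$, we obtain a negative answer to
Question~\ref{qu:zeta}.

\begin{corabc}
  \label{cor:zeta}
  Let $c\ge c_0(16)$ and $d\ge 2$. There is no finite set of rational functions
  $W(X,T)\in\QQ(X,T)$ such that for every large prime $p$, one of them
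  satisfies $\mathsf Z^{\mathsf{cc}}_{\sF_{c,d}\otimes\ZZ_p}(T)=W(p,T)$.
\end{corabc}

If we allow ourselves to combine several ranks, then we can name a class and a
variety. Let $E$ be the elliptic curve $Y^2=X^3+6X^2+2X$.

\begin{thmabc}
  \label{thm:curve}
  Let $n\ge 16$. There are $d_1,\dotsc,d_m\ge 2$ and
  $f_0,\dotsc,f_m\in\QQ(X)$ such that for all large primes
  $p\equiv 3,5\pmod 7$,
  \[
    \#E(\FF_p)=f_0(p)+\sum_{i=1}^m f_i(p)\,
    \concnt\bigl(\sF_{77,d_i}(\ZZ/p^n\ZZ)\bigr).
  \]
\end{thmabc}

Elliptic curves entered this subject with du~Sautoy's example~\cite{dS01}, where
a curve is built into the presentation of a group. Here there is no
presentation to choose, and the work lies in showing that the curve does not
cancel.

\begin{rem}
  We do not compute $c_0(n)$, and we do not claim that $16$ and $77$ are
  optimal. The least class in which uniformity fails remains unknown.
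\end{rem}

\subsection{Outline}

All our proofs sort the solutions of an equation by the subalgebra which they
generate, in the manner of P.~Hall~\cite{Hal36}.
In \S\ref{s:sub}, we show that each subalgebra of $\ff_{c,d}\otimes\FF_q$ is a
truncated free Lie algebra on generators of various weights, and we count these
subalgebras. This rests on the Shirshov--Witt theorem, which was used
in~\cite{OV15} to find centralisers.
In \S\ref{s:char}, we deduce Theorem~\ref{thm:char}.

The same counting formula shows that the class numbers of the $\sF_{c,d}$ carry
information on \emph{all} weighted free nilpotent algebras. We are therefore
free to choose weights for which the algebra is small enough to be understood.
In \S\ref{s:curve}, we solve a counting problem in commutative algebra in which
$E$ appears.
In \S\ref{s:weighted}, we realise this problem in weighted algebras and prove
Theorem~\ref{thm:curve}.
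Finally, in \S\ref{s:fixed}, we fix the rank. We expand the class number in
powers of $p$, with coefficients of bounded complexity, and we show that the
leading coefficient which is not finitely uniform cannot be cancelled.
This proves Theorem~\ref{thm:main}.

\subsection*{\textit{Notation}}

Throughout, $K=\FF_q$ is a finite field. From \S\ref{s:curve} onwards, $q=p$ is
an odd prime. Lie algebras, dimensions, and tensor products are over $K$ unless
stated otherwise. Angle brackets denote generated subalgebras and round
brackets denote ideals of commutative rings.

\section{Subalgebras of weighted free nilpotent Lie algebras}
\label{s:sub}

In this section, we describe and count subalgebras. The class $c$ is fixed.

\paragraph{Weighted algebras.}
For a type $\bw$, let $\fF(\bw)$ be the free Lie algebra on $r$ generators,
graded by giving the $j$th generator \emph{weight} $w_j$.
By the Poincar\'e--Birkhoff--Witt theorem, its component of weight $i$ has
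dimension $\ell_i(\bw)$.
Let $\ff(\bw)$ be its quotient by the components of weight greater than $c$.
Thus, $\ff(\bd)$ is the free nilpotent Lie algebra of class $c$ and rank $d$.
For $L=\ff(\bv)$, let $L_i$ be the component of weight $i$, and write
\[
  L_{>i}:=\bigoplus_{h>i}L_h,\qquad
  Y_i(L):=\card{L_{>i}}=q^{D_i(\bv)}\qquad(0\le i\le c).
\]
The \emph{leading term} of a non-zero element of $L$ is its non-zero component
of least weight. For a subalgebra $H$ of $L$, the leading terms of the elements
of $H$ span a graded subalgebra $\gr H$ of the same dimension as $H$.

The Shirshov--Witt theorem \cite[Thm~2.5]{Reu93} states that subalgebras of free
Lie algebras over a field are free. We need the following standard graded form.

\begin{lemma}
  \label{lem:free}
  Let $y_1,\dotsc,y_r\in\fF(\bv)$ be homogeneous of weights
  $w_1\le\dotsb\le w_r$. If $y_j\notin\langle y_1,\dotsc,y_{j-1}\rangle$ for
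  all $j$, then the $y_j$ freely generate $H=\langle y_1,\dotsc,y_r\rangle$.
\end{lemma}
\begin{proof}
  The component of $[H,H]$ of weight $i$ only involves the $y_j$ of weight less
  than $i$. The $y_j$ are therefore linearly independent modulo $[H,H]$, and the
  kernel $\mathfrak r$ of $\fF(\bw)\to H$ lies in the derived algebra.
  Since $H$ is free, Hopf's formula gives
  $\mathfrak r/[\mathfrak r,\fF(\bw)]\approx \mathrm H_2(H,K)=0$.
  As $\mathfrak r$ is graded by positive weights, $\mathfrak r=0$.
\end{proof}

\begin{defn}
  A \emph{$\bw$-frame} of $L=\ff(\bv)$ is a sequence $(y_1,\dotsc,y_r)$ with
  $y_j\in L_{>w_j-1}$ such that the components $\bar y_j\in L_{w_j}$ of the
  $y_j$ satisfy $\bar y_j\notin\langle\bar y_1,\dotsc,\bar y_{j-1}\rangle$ for
  all $j$.
\end{defn}

Choosing the $y_j$ in turn and using Lemma~\ref{lem:free}, we see that the
number of $\bw$-frames of $L$ is
\begin{equation}
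  \label{eq:frames}
  \Phi_{\bw}(L)=\prod_{j=1}^r\bigl(Y_{w_j-1}(L)-q^{b_j}\,Y_{w_j}(L)\bigr).
\end{equation}
(If the process gets stuck, then the corresponding factor is zero.)

\begin{prop}
  \label{prop:sub}
  Every subalgebra $H$ of $L=\ff(\bv)$ is generated by a $\bw$-frame for a
  unique type $\bw$, the \emph{type of $H$}. We have $H\approx\ff(\bw)$.
  The number of subalgebras of $L$ of type $\bw$ is
  $\Phi_{\bw}(L)/\Phi_{\bw}(\ff(\bw))$.
\end{prop}
\begin{proof}
  A $\bw$-frame defines a homomorphism $\varphi\colon\ff(\bw)\to L$ which
  respects the filtrations by weight.
  The associated graded map sends the generators to the $\bar y_j$, so it is
  injective by Lemma~\ref{lem:free}.
  Hence, $\varphi$ is an isomorphism of filtered algebras onto its image $H$,
  and $\gr H=\langle\bar y_1,\dotsc,\bar y_r\rangle\approx\ff(\bw)$ as graded
  algebras. In particular, $H$ determines $\bw$.
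  Moreover, $\varphi$ maps the $\bw$-frames of $\ff(\bw)$ bijectively onto the
  $\bw$-frames of $L$ contained in $H$, and each of the latter generates $H$ by
  comparison of dimensions.
  So exactly $\Phi_{\bw}(\ff(\bw))$ frames generate $H$.

  Conversely, let $H$ be any subalgebra. Choose a minimal homogeneous generating
  set of $\gr H$, order it by weight, and lift it to $H$. The result is a frame.
  It generates a subalgebra of $H$ of dimension $\dim\gr H$, which is $H$.
\end{proof}

For $L=\ff(\bd)$, the number in Proposition~\ref{prop:sub} is $S_{\bw}(q)$.
It vanishes if $r>\dim L$. Since $S_{\bw}(X)$ is a quotient of integer
polynomials with monic denominator and takes integer values at all prime powers,
it belongs to $\ZZ[X]$.

\begin{cor}
  \label{cor:hall}
  Consider a system of Lie polynomial equations in $s$ unknowns.
  Let $N^\circ(\bw)$ be the number of its solutions in $\ff(\bw)$ whose entries
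  generate $\ff(\bw)$. Then the number of its solutions in $L=\ff(\bv)$ which
  generate a subalgebra of type $\bw$ is
  \[
    \frac{N^\circ(\bw)}{\Phi_{\bw}(\ff(\bw))}\;\Phi_{\bw}(L).
  \]
  This number is zero if $\bw$ has more than $s$ entries. \qed
\end{cor}

The first factor does not involve $L$, and the second is explicit.
Everything below exploits this.

\section{Sums of commutators and a proof of Theorem~\ref{thm:char}}
\label{s:char}

We apply Corollary~\ref{cor:hall} to the equation
\begin{equation}
  \label{eq:surface}
  [x_1,y_1]+\dotsb+[x_g,y_g]=0\qquad(g\ge 1).
\end{equation}
The link between such equations and character degrees goes back to Frobenius;
see \cite{Lev16} for a treatment by the orbit method.
It turns out that the \emph{generating} solutions are easy to count.

\begin{prop}
  \label{prop:surface}
  For equation \eqref{eq:surface}, we have
  \[
    N^\circ(\bw)=q^{(2g-1)(D_0(\bw)-r)}\prod_{j=1}^r\bigl(q^{2g}-q^{j+t_j-1}\bigr).
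  \]
\end{prop}
\begin{proof}
  The algebra $\ff(\bw)$ is also graded by bracket length, say
  $\ff(\bw)=\ff^1\oplus\ff^2\oplus\dotsb$.
  Write $x^{(m)}$ for the component of $x$ in $\ff^m$.
  If $\se_1,\dotsc,\se_r$ are the generators, then the $[\se_i,\se_j]$ with
  $i\le t_j$ form a basis of $\ff^2$. Hence, $\dim\ff^2=\sum_j t_j$.

  Let $v_j\in K^{2g}$ list the coefficients of $\se_j$ in
  $x_1,y_1,\dotsc,x_g,y_g$. These $2g$ elements generate $\ff(\bw)$ if and only
  if $v_1,\dotsc,v_r$ are linearly independent.
  The component of \eqref{eq:surface} in $\ff^2$ says that each $v_j$ is
  orthogonal to $v_1,\dotsc,v_{t_j}$ for the standard symplectic form.
  Suppose that $v_1,\dotsc,v_{j-1}$ have been chosen. As the weights are
  non-decreasing, these vectors are themselves orthogonal to
  $v_1,\dotsc,v_{t_j}$. There are thus $q^{2g-t_j}-q^{j-1}$ choices for $v_j$.

  Let $m\ge 2$ and suppose that all components of length less than $m$ have been
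  chosen. The component of \eqref{eq:surface} in $\ff^{m+1}$ prescribes the
  value of
  \[
    \sum_{i=1}^g\bigl([x_i^{(m)},y_i^{(1)}]+[x_i^{(1)},y_i^{(m)}]\bigr).
  \]
  Since the $x_i^{(1)}$ and $y_i^{(1)}$ span $\ff^1$, this expression defines a
  linear map from $(\ff^m)^{2g}$ onto $[\ff^1,\ff^m]=\ff^{m+1}$.
  There are therefore $q^{2g\dim\ff^m-\dim\ff^{m+1}}$ choices in length $m$.
  The product of these numbers over $m\ge 2$ is
  $q^{(2g-1)(D_0(\bw)-r)+\sum_j t_j}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
  Let $L=\ff(\bd)$ and $\gcd(q,c!)=1$.
  We use the orbit method in the following form; see \cite[Thm~B]{OV15}.
  All character degrees of $\sF_{c,d}(\FF_q)$ are powers of $q$. If $n_e$
  characters have degree $q^e$, then exactly $q^{2e}n_e$ linear forms
  $\xi\colon L\to K$ give rise to an alternating form $\xi([\cdot,\cdot])$ of
  rank $2e$.

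  Let $\psi$ be a non-trivial additive character of $K$. For $\xi$ of rank $2e$,
  we have $\sum_{x,y\in L}\psi(\xi([x,y]))=\card L^2q^{-2e}$.
  The number of solutions of \eqref{eq:surface} in $L$ is thus
  \[
    \frac 1{\card L}\sum_\xi\Bigl(\sum_{x,y\in L}\psi(\xi([x,y]))\Bigr)^{g}
    =\card L^{2g-1}\sum_e n_e\,q^{(2-2g)e}.
  \]
  By Corollary~\ref{cor:hall}, it also equals
  $\sum_{\bw}S_{\bw}(q)N^\circ(\bw)$.
  Inserting Proposition~\ref{prop:surface}, we find that
  $\sum_e n_eT^e=\sum_e\ch_e(q)T^e$ for $T=q^{2-2g}$.
  As $g\ge 1$ is arbitrary, $n_e=\ch_e(q)$.
  Finally, $\ch_e(X)$ lies in $\ZZ[X^{\pm 1}]$ and takes integer values at all
  primes $p>c$. Hence, it lies in $\ZZ[X]$.
\end{proof}

\section{Cubic factors of $\pi^8$ and an elliptic curve}
\label{s:curve}

This section involves no Lie algebras. From now on, $K=\FF_p$ for an odd
prime~$p$.

\subsection{A counting problem}

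Let $R:=K\llb\pi,z\rrb$, $\zeta:=z^2$, and $R^+:=K\llb\pi,\zeta\rrb$.
Write $u\in R$ as $u=u_++zu_-$ with $u_\pm\in R^+$, and let
$\bar u:=u_+-zu_-$. Note that $(\bar uv)_-=u_+v_--u_-v_+$.

\begin{defn}
  \label{d:Xi}
  Let $\Xi(p)$ be the number of pairs $(u,v)$ of elements of
  $R/(\pi^8,z^{12})$ such that
  \begin{enumerate}[label=(\alph*)]
  \item\label{Xi1}
    $\dim R/(u,v,\pi^8,z)=3$ and $\dim R/(u,v,\pi^8,z^7)=21$, and
  \item\label{Xi2}
    $u_+v_--u_-v_+=0$ in $R^+/(\pi^8,\zeta^6)$.
  \end{enumerate}
\end{defn}

\begin{prop}
  \label{prop:Xi}
  If $p\equiv 3,5\pmod 7$, then
  \[
    \Xi(p)=p^{133}(p^2-1)\bigl((p-1)\,\#E(\FF_p)+4p^3-3p^2\bigr).
  \]
\end{prop}

Before turning to the proof, we record a consequence.

\begin{cor}
  \label{cor:Xi}
  The function $\Xi$ is not finitely uniform.
\end{cor}
\begin{proof}
  Otherwise, $a_p:=p+1-\#E(\FF_p)$ is given by finitely many rational functions
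  of $p$ for large $p\equiv 3,5\pmod 7$. Since $\card{a_p}\le 2\sqrt p$, the
  integer $a_p$ is then bounded on this set of primes, which has density $1/3$.
  The $j$-invariant $432000/7$ of $E$ is not an integer, so $E$ does not have
  complex multiplication. For such a curve, Serre~\cite[\S 8]{Ser81} showed that
  the primes with a given value of $a_p$ have density zero. This is a
  contradiction.
\end{proof}

\subsection{Reduction to cubics}

The coefficient of $X^6$ in $(1+\alpha X+\beta X^2+\gamma X^3)^{-1}$ is
\[
  h(\alpha,\beta,\gamma):=\alpha^6-5\alpha^4\beta+6\alpha^2\beta^2-\beta^3
  +4\alpha^3\gamma-6\alpha\beta\gamma+\gamma^2.
\]
This is also the coefficient of $\theta^2$ in the remainder of $\theta^8$ modulo
$\theta^3+\alpha\theta^2+\beta\theta+\gamma$.
Let $\mathcal C$ be the set of all polynomials
\begin{equation}
  \label{eq:F}
  F=\pi^3+\sum_{j=1}^6\alpha_jz^j\pi^2+\sum_{j=2}^6\beta_jz^j\pi
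  +\sum_{j=3}^6\gamma_jz^j
\end{equation}
over $K$ with $h(\alpha_1,\beta_2,\gamma_3)=0$.
Given $F$, write $f:=\theta^3+\alpha_1\theta^2+\beta_2\theta+\gamma_3$.

\begin{lemma}
  \label{lem:ideals}
  The map $F\mapsto(F,z^7)$ is a bijection from $\mathcal C$ onto the set of
  ideals $J\supset(\pi^8,z^7)$ of $R$ with $\dim R/(J,z)=3$ and $\dim R/J=21$.
  For $F\in\mathcal C$, we have $\pi^8\equiv z^7P\pmod F$ for some $P\in R$ such
  that $P_-$ has the same constant term as the remainder of $\theta^8$
  modulo~$f$.
\end{lemma}
\begin{proof}
  The two dimension conditions say that $R/J$ is free over $K[z]/(z^7)$ with
  basis $1,\pi,\pi^2$. Equivalently, $J=(F,z^7)$ for a monic cubic
  $F\in K[z][\pi]$ with $F\equiv\pi^3\pmod z$. This $F$ is unique if its degree
  in $z$ is at most $6$.
  We have $\pi^8\in J$ if and only if $z^7$ divides the remainder of $\pi^8$
  modulo $F$.

  In that case, each root of $F$ has $z$-adic valuation at least $7/8$.
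  The slopes of the Newton polygon of a cubic have denominator at most $3$, so
  these valuations are at least $1$. Hence, $F$ has the shape \eqref{eq:F}.

  For any $F$ of that shape, write $F=z^3\tilde F(\pi/z)$, where
  $\tilde F\in K[z][\theta]$ is monic and reduces to $f$ modulo $z$.
  Let $\rho_2\theta^2+\rho_1\theta+\rho_0$, with $\rho_i\in K[z]$, be the
  remainder of $\theta^8$ modulo $\tilde F$. Then the remainder of $\pi^8$
  modulo $F$ is $z^6\rho_2\pi^2+z^7\rho_1\pi+z^8\rho_0$.
  It is divisible by $z^7$ if and only if
  $\rho_2(0)=h(\alpha_1,\beta_2,\gamma_3)$ vanishes. We may then take
  $P=z^{-1}\rho_2\pi^2+\rho_1\pi+z\rho_0$.
\end{proof}

For $F\in\mathcal C$, note that $F\bar F=F_+^2-\zeta F_-^2$, and define an ideal
of $R^+$ by
\[
  \fn_F:=(\pi^8,\;F\bar F,\;\zeta^3F_+,\;\zeta^4F_-,\;\zeta^6).
\]

\begin{lemma}
  \label{lem:weights}
  $\Xi(p)=p^{100}(p^2-1)\sum_{F\in\mathcal C}\card{R^+/\fn_F}$.
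\end{lemma}
\begin{proof}
  Fix $F\in\mathcal C$ and let $J=(F,z^7)$ and $J'=J/(\pi^8,z^{12})$.
  Then $\dim J'=96-21=75$.
  For $u,v\in J'$, we have $(u,v,\pi^8,z^7)=J$ if and only if the coefficients
  of the monomial $\pi^3$ in $u$ and $v$ are not both zero.
  The group $\GL_2(K)$ acts on the pairs $(u,v)$, preserves \ref{Xi2}, and
  permutes these non-zero pairs of coefficients transitively.
  We may therefore assume that the coefficient in $u$ is non-zero, provided that
  we multiply our count by $(p+1)/p$.

  There are $p^{74}(p-1)$ such $u$, and each is of the form
  $u=\varepsilon F+z^7u'$ for a unit $\varepsilon$.
  For $v=\sigma F+z^7\tau$, we have
  \[
    \bar uv\equiv\bar\varepsilon\sigma F\bar F
    +z^7(\bar\varepsilon\tau\bar F-\bar u'\sigma F)\pmod{z^{14}}.
  \]
  Both $(z^7\bar FR)_-$ and $(z^7FR)_-$ equal $(\zeta^3F_+,\zeta^4F_-)$.
  Hence, the linear map $J'\to R^+/(\pi^8,\zeta^6)$, $v\mapsto(\bar uv)_-$, has
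  image $\fn_F/(\pi^8,\zeta^6)$. Its kernel has
  $p^{75-48}\card{R^+/\fn_F}$ elements. Now sum over $F$, using
  Lemma~\ref{lem:ideals}.
\end{proof}

\subsection{Colengths and a proof of Proposition~\ref{prop:Xi}}

We will repeatedly use that $R^+/(F_+)$ and $R^+/(F\bar F)$ are free
$K\llb\zeta\rrb$-modules of ranks $3$ and $6$, and that $R/(F)$ is free over
$K\llb z\rrb$.

\begin{lemma}
  \label{lem:generic}
  Let $F\in\mathcal C$. If the remainder of $\theta^8$ modulo $f$ has non-zero
  constant term, then $\dim R^+/\fn_F=21$.
\end{lemma}
\begin{proof}
  Give $\pi$ degree $1$ and $\zeta$ degree $2$. There are $30$ monomials of
  degree at most $9$. The five generators of $\fn_F$ have orders at least
  $8$, $6$, $9$, $10$, and $12$. Modulo terms of degree at least $10$, the ideal
  $\fn_F$ is thus spanned by $2+6+1$ elements. Hence, $\dim R^+/\fn_F\ge 21$.

  Let $\fn':=(F\bar F,\zeta^3F_+,\zeta^4F_-,\zeta^6)$ and
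  $\fa:=(F_+,F_-,\zeta^2)$. Then
  \[
    \dim R^+/\fn'=18+\dim R^+/(F_+,\zeta F_-,\zeta^3)=21+\dim R^+/\fa.
  \]
  For the upper bound, it thus suffices to show that each $s\in R^+$ with
  $s\pi^8\in\fn'$ belongs to $\fa$.
  In $R$, we have $\fn'\subset(F,z^6\bar F,z^{12})$. With $P$ as in
  Lemma~\ref{lem:ideals}, we obtain $sz^7P\in(F,z^6\bar F,z^{12})$.
  Cancelling $z^6$ in $R/(F)$ gives
  $szP\in(F,\bar F,z^6)=(F_+,zF_-,z^6)$.
  Taking components in $R^+$, we get $\zeta sP_-\in(F_+,\zeta F_-,\zeta^3)$.
  Cancelling $\zeta$ in $R^+/(F_+)$ gives $sP_-\in\fa$.
  By assumption, $P_-$ is a unit.
\end{proof}

\begin{lemma}
  \label{lem:degenerate}
  Let $F\in\mathcal C$ with $f=\theta^3$. Then
  \[
    \dim R^+/\fn_F=
    \begin{cases}
      24, & \text{if $\beta_3\ne 0$ and $\gamma_4\ne 0$},\\
      25, & \text{if exactly one of $\beta_3$ and $\gamma_4$ is zero},\\
      26, & \text{if $\beta_3=\gamma_4=0$ and $(\alpha_3,\gamma_5)\ne(0,0)$},\\
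      27, & \text{if $\beta_3=\gamma_4=\alpha_3=\gamma_5=0$}.
    \end{cases}
  \]
\end{lemma}
\begin{proof}
  We have $F_-=\zeta F'$, where
  $F'=\beta_3\pi+\gamma_5\zeta+\alpha_3\pi^2+\beta_5\pi\zeta+\alpha_5\pi^2\zeta$.
  Let
  \[
    M:=R^+/(F_+^2-\zeta^3F'^2,\;\zeta^3F_+,\;\zeta^6).
  \]
  Then $\dim M=18+\dim R^+/(F_+,\zeta^3)=27$. We have $R^+/\fn_F=M/N$, where
  $N$ is generated by $\pi^8$ and
  $\zeta^5F'=\beta_3\pi\zeta^5+\alpha_3\pi^2\zeta^5$.

  This time, give $\pi$ degree $2$ and $\zeta$ degree $3$. Let $M^i$ be the image
  in $M$ of the series of order at least $i$.
  The initial form of $F_+$ is $g:=\pi^3+\gamma_4\zeta^2$, and $\zeta^3F'^2$ has
  order at least $13$. Hence, $\gr M$ is a quotient of
  $K[\pi,\zeta]/(g^2,\zeta^3g,\zeta^6)$.
  The latter ring is spanned by the $27$ monomials $\pi^i\zeta^j$ with either
  $i\le 5$, $j\le 2$ or $i\le 2$, $3\le j\le 5$.
  It therefore equals $\gr M$, and these monomials form a basis.
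  In particular,
  \[
    M^{17}=K\pi\zeta^5\oplus K\pi^2\zeta^5,\qquad M^{18}=K\pi^2\zeta^5.
  \]
  The maximal ideal of $M$ multiplies both generators of $N$ into $M^{18}$.

  Suppose that $\gamma_4\ne 0$. In the quotient $K[\pi,\zeta]/(g,\zeta^6)$ of
  $\gr M$, we have $\pi^8\zeta=\gamma_4^2\pi^2\zeta^5\ne 0$.
  Hence, $\pi^8\notin M^{17}$ and $\pi^8\zeta$ spans $M^{18}$.
  Thus, $\dim N=3$ if $\beta_3\ne 0$, and $\dim N=2$ otherwise.

  Suppose that $\gamma_4=0$. Then $\pi^8$ vanishes in $\gr M$, so
  $\pi^8\in M^{17}$. If $\beta_3\ne 0$, it follows that $N=M^{17}$ has
  dimension $2$.

  Finally, let $\beta_3=\gamma_4=0$ and $\fm:=(\pi,\zeta)$. Then $F_+\in\fm^3$
  and $F'\equiv\gamma_5\zeta\pmod{\fm^2}$. Division by $F_+$ shows that
  $\fm^i\subset F_+\fm^{i-3}+(\zeta^{i-2})$ for $i\ge 3$.
  Consequently, $\zeta^3\fm^5$ vanishes in $M$, and
  $\pi^8\equiv F_+^2G\pmod{(\zeta^3F_+,\zeta^6)}$ for some $G\in\fm^2$.
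  Setting $\zeta=0$ shows that $G\equiv\pi^2\pmod\zeta$.
  In $M$, we thus have $\pi^8=\zeta^3F'^2G=\gamma_5^2\pi^2\zeta^5$ and
  $\zeta^5F'=\alpha_3\pi^2\zeta^5$. This gives the last two cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Xi}]
  Each zero $(\alpha,\beta,\gamma)\in K^3$ of $h$ arises from $p^{12}$ elements
  of $\mathcal C$. By Lemma~\ref{lem:degenerate}, the average of
  $p^{-21}\card{R^+/\fn_F}$ over those with $f=\theta^3$ is
  \[
    \frac{(p-1)^2}{p^2}\,p^3+\frac{2(p-1)}{p^2}\,p^4
    +\frac{p^2-1}{p^4}\,p^5+\frac 1{p^4}\,p^6=4p^3-3p^2.
  \]

  We claim that Lemma~\ref{lem:generic} applies whenever $f\ne\theta^3$.
  If not, then $f$ divides $\theta(\theta^7-\rho)$ for some $\rho\in K^\times$.
  Since $p$ has order $6$ modulo $7$, the element $\rho$ is a seventh power and
  $\theta^7-\rho$ is the product of a linear factor and an irreducible sextic.
  Hence, $\theta(\theta^7-\rho)$ has no cubic factor, which proves the claim.

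  It remains to count the non-zero zeros of $h$. There are $p-1$ with
  $\alpha=0$, since $h(0,\beta,\gamma)=\gamma^2-\beta^3$.
  By weighted homogeneity, each $\alpha\ne 0$ contributes as many as $\alpha=1$.
  With $X=\beta-1$ and $Y=\gamma-3\beta+2$, we have
  \[
    h(1,\beta,\gamma)=Y^2-(X^3+6X^2+2X).
  \]
  The total is thus $(p-1)\,\#E(\FF_p)$. Now apply Lemma~\ref{lem:weights}.
\end{proof}

\section{Commuting pairs in weighted algebras and a proof of
  Theorem~\ref{thm:curve}}
\label{s:weighted}

Fix $n\ge 16$ and let $A:=K[\pi]/(\pi^n)$.
For a finite Lie algebra $L$, let $\comm(L)$ be the number of pairs
$x,y\in L\otimes A$ with $[x,y]=0$.
In this section, we express $\Xi(p)$ in terms of such numbers.

\subsection{Class numbers and commuting pairs}

Let $p>c$. By the Lazard correspondence, two elements of $\sF_{c,d}(\ZZ/p^n\ZZ)$
commute if and only if their Lie bracket vanishes. The class number of a finite
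group is its number of commuting pairs divided by its order.
We also use the following instance of the transfer principle for $p$-adic
integrals; see \cite[\S 9]{CL10} and \cite{AA18}.
If $V$ is an affine scheme of finite type over $\ZZ$, then
$\#V(\ZZ/p^n\ZZ)=\#V(\FF_p[\pi]/(\pi^n))$ for all large primes~$p$.
Hence, for given $c$, $d$, and $n$ and all large $p$,
\begin{equation}
  \label{eq:transfer}
  \concnt\bigl(\sF_{c,d}(\ZZ/p^n\ZZ)\bigr)=p^{-nD_0(\bd)}\comm(\ff(\bd)).
\end{equation}

Writing $x=\sum x_i\pi^i$ and $y=\sum y_i\pi^i$, we regard $[x,y]=0$ as a system
of equations in $2n$ unknowns from $L$. Corollary~\ref{cor:hall} applies to it.
Henceforth, $N^\circ(\bw)$ refers to this system.

\subsection{A two-generator algebra}

Let $a$ and $b$ be positive integers with
\begin{equation}
  \label{eq:ab}
  2b+12a<c<2b+13a\quad\text{and}\quad c<3b.
\end{equation}
In particular, $b>12a$. Let $\fh:=\ff(a,b)$, with generators $\sz$ of weight $a$
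and $\se$ of weight $b$. We let the variable $z$ act on $\fh$ as $\ad\sz$.

We will use Lazard elimination \cite[\S 0.3]{Reu93}. It states that in the free
Lie algebra on a disjoint union $S\cup S'$, the ideal generated by $S'$ is a
complement of $\langle S\rangle$ and is freely generated by the elements
$[s_1,[s_2,\dotsc[s_m,s']\dotsb]]$ with $m\ge 0$, $s_i\in S$, and $s'\in S'$.
By \eqref{eq:ab}, it follows that
\[
  \fh=K\sz\oplus V\oplus W,
\]
where $V$ has the basis $z^i\se$ ($b+ia\le c$) and $W$ has the basis
$[z^i\se,z^j\se]$ ($i<j$, $i+j\le 12$).

\paragraph{Adjoining generators of large weight.}
For an integer $0\le\kappa<c/2$, let $U_\kappa$ be the free associative algebra
on $\sz$ and $\se$ modulo the words of weight greater than $\kappa$.
The algebra $\fh$ acts on it by left multiplication.
For $x,y\in\fh\otimes A$, let
\[
  Z_\kappa(x,y):=\{(f,g)\in(U_\kappa\otimes A)^2 : xf+yg=0\}.
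\]

\begin{lemma}
  \label{lem:adjoin}
  Let $0\le\kappa_1,\dotsc,\kappa_m<c/2$ and let $\bv$ be the type with entries
  $a,b,c-\kappa_1,\dotsc,c-\kappa_m$. Then
  $\comm(\ff(\bv))=\sum_{(x,y)}\prod_{i=1}^m\card{Z_{\kappa_i}(x,y)}$,
  the sum being over the commuting pairs in $\fh\otimes A$.
\end{lemma}
\begin{proof}
  Brackets involving two new generators have weight greater than $c$.
  By Lazard elimination, $\ff(\bv)$ is thus the semidirect product of $\fh$ and
  the abelian ideal $\bigoplus_i U_{\kappa_i}$.
  For $f$ and $g$ in this ideal, $[x-g,y+f]=[x,y]+xf+yg$.
\end{proof}

Let $\delta(x,y)$ be the triple of dimensions of $Z_\kappa(x,y)$ for
$\kappa=a$, $b$, and $b+6a$. All three values are less than $c/2$.

\begin{prop}
  \label{prop:realise}
  There are a triple $\delta_0$ and an integer $m$, both independent of $p$,
  such that exactly $p^m(p^2-1)\,\Xi(p)$ commuting pairs in $\fh\otimes A$
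  satisfy $\delta(x,y)=\delta_0$.
\end{prop}
\begin{proof}
  Write $x=\lambda\sz+u\se+s$ and $y=\mu\sz+u'\se+s'$. Here $\lambda,\mu\in A$,
  $s,s'\in W\otimes A$, and $u,u'\in A[z]$ have degree at most
  $\lfloor(c-b)/a\rfloor$, a number which is at least $24$.
  In this proof, ``constant'' means depending only on $a$, $b$, $c$, and $n$.

  \textit{Step 1: the coefficients of $\sz$.}
  We have $U_a=K\oplus K\sz$, so $\dim Z_a(x,y)=3n+\dim A/(\lambda,\mu)$.
  We take $3n+8$ as the first entry of $\delta_0$. This says that $\lambda$ and
  $\mu$ generate $\pi^8A$.
  The group $\GL_2(A)$ acts on commuting pairs and preserves $\delta$.
  It is transitive on the $p^{2(n-9)}(p^2-1)$ pairs $(\lambda,\mu)$ in
  question. At the cost of this factor, we may assume that
  $(\lambda,\mu)=(\pi^8,0)$.

  \textit{Step 2: commutation.}
  The components of $[x,y]$ in $V\otimes A$ and $W\otimes A$ are
  \[
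    \pi^8zu'\se\quad\text{and}\quad\pi^8[\sz,s']+[u\se,u'\se].
  \]
  The first vanishes if and only if all coefficients of $u'$, apart from the top
  one, are divisible by $\pi^{n-8}$. In that case, write
  $u'\equiv\pi^{n-8}v\pmod{z^{13}}$; this determines $v$ modulo
  $(\pi^8,z^{13})$.
  The second component is then $\pi^8[\sz,s']+\pi^{n-8}[u\se,v\se]$.
  Since $n-8\ge 8$, it vanishes for some $s'$ if and only if $[u\se,v\se]$
  vanishes in $(W/[\sz,W])\otimes A/(\pi^8)$.

  Identify $W$ with the antisymmetric polynomials in $z_1$ and $z_2$ modulo terms
  of degree at least $13$, via
  $[f\se,g\se]\mapsto f(z_1)g(z_2)-g(z_1)f(z_2)$.
  Then $\ad\sz$ is multiplication by $z_1+z_2$. Hence, $[\sz,W]$ is the kernel of
  the map $W\to K[z]/(z^{13})$ given by $(z_1,z_2)\mapsto(-z,z)$.
  This map sends $[u\se,v\se]$ to $\bar uv-\bar vu=2z(u_+v_--u_-v_+)$.
  A suitable $s'$ thus exists if and only if $(u,v)$ satisfies
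  Definition~\ref{d:Xi}\ref{Xi2}. The possible $(s,s')$ then form an affine
  space of constant dimension.

  \textit{Step 3: the remaining entries of $\delta$.}
  Let $\kappa=b+(j-1)a$, where $j\in\{1,7\}$.
  As $\kappa<2b$, the elements $s$ and $s'$ annihilate $U_\kappa\otimes A$.
  Moreover, $U_\kappa=U'\oplus U''$, where $U'$ is spanned by powers of $\sz$
  and $U''$ by words containing $\se$ exactly once.
  Write $f=f'+f''$ and $g=g'+g''$ accordingly. The two components of $xf+yg$ are
  \[
    \pi^8\sz f'\quad\text{and}\quad\pi^8\sz f''+(u\se)f'+(u'\se)g'.
  \]
  The first vanishes if and only if all coefficients of $f'$, apart from the top
  one, are divisible by $\pi^{n-8}$. That top coefficient has degree
  $\lfloor\kappa/a\rfloor>j$, and in the second component, only coefficients of
  $u$, $u'$, $f'$, and $g'$ of degree less than $j$ matter.
  Writing $f'\equiv\pi^{n-8}\varphi\pmod{\sz^j}$, the second component becomes
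  \[
    \pi^8\sz f''+\pi^{n-8}\bigl((u\se)\varphi+(v\se)g'\bigr).
  \]
  As in Step~2, it vanishes for some $f''$ if and only if
  $(u\se)\varphi+(v\se)g'$ vanishes in $(U''/\sz U'')\otimes A/(\pi^8)$.
  The possible $(f'',g'')$ then form an affine space of constant dimension.

  The words $\se\sz^i$ with $i<j$ form a basis of $U''/\sz U''$, and
  $(\ad\sz)^i\se\equiv\se(-\sz)^i$ modulo $\sz U''$.
  Our condition thus reads $\bar u\varphi+\bar vg'=0$ in $R/(\pi^8,z^j)$.
  Over this ring, it has $p^{8j}\card{R/(u,v,\pi^8,z^j)}$ solutions. Hence,
  \[
    \dim Z_\kappa(x,y)=\text{constant}+\dim R/(u,v,\pi^8,z^j).
  \]
  We may therefore choose the last two entries of $\delta_0$ so that they
  express Definition~\ref{d:Xi}\ref{Xi1}.
  Finally, the pairs $(u,u')$ giving rise to given residues of $u$ and $v$
  modulo $(\pi^8,z^{12})$ form an affine space of constant dimension.
\end{proof}

We now recover a distribution from its moments; similar devices appear in
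\cite{BB03,Ros22}.

\begin{cor}
  \label{cor:weighted}
  Assume \eqref{eq:ab}. For large $p$, the function $\Xi$ is a $\QQ(X)$-linear
  combination of finitely many functions $p\mapsto\comm(\ff(\bv))$, where all
  entries of each $\bv$ are at least $a$.
  In particular, one of these functions is not finitely uniform.
\end{cor}
\begin{proof}
  Let $N_\delta(p)$ count the commuting pairs in $\fh\otimes A$ with
  $\delta(x,y)=\delta$. Only finitely many $\delta$ occur, independently of $p$.
  By Lemma~\ref{lem:adjoin}, for all $m_1,m_2,m_3\ge 0$, the sum
  $\sum_\delta N_\delta(p)\,p^{m_1\delta_1+m_2\delta_2+m_3\delta_3}$ is of the
  form $\comm(\ff(\bv))$.
  By inverting a tensor product of three Vandermonde matrices over $\QQ(X)$, we
  solve for $N_{\delta_0}(p)$.
  Now use Proposition~\ref{prop:realise} and Corollary~\ref{cor:Xi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curve}}

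The triple $(a,b,c)=(2,26,77)$ satisfies \eqref{eq:ab}.
Write $\ell(\bv)=(\ell_1(\bv),\dotsc,\ell_c(\bv))$.
By Corollary~\ref{cor:hall} and \eqref{eq:frames}, there are functions $G_\mu$,
indexed by $\mu\in\{0,\dotsc,2n\}^c$, such that
\[
  \comm(\ff(\bv))=\sum_\mu G_\mu(p)\,p^{\mu\cdot\ell(\bv)}
\]
for all types $\bv$.
The number $\ell_i(\bd)$ is a polynomial in $d$ of degree $i$.
For $\mu\ne\mu'$, the difference $(\mu-\mu')\cdot\ell(\bd)$ therefore tends to
$\pm\infty$ as $d\to\infty$.
By comparing degrees in $X$, we see that the sequences
$(X^{\mu\cdot\ell(\bd)})_{d\ge 2}$ are linearly independent over $\QQ(X)$.
We can thus solve for the $G_\mu$ using finitely many values of $d$.
Hence, for large $p$, each $\comm(\ff(\bv))$ is a $\QQ(X)$-linear combination of
finitely many $\comm(\ff(\bd))$.
The theorem now follows from Corollary~\ref{cor:weighted},
Proposition~\ref{prop:Xi}, and \eqref{eq:transfer}. \qed

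\section{Fixed rank and a proof of Theorem~\ref{thm:main}}
\label{s:fixed}

For fixed $d$, we can no longer separate terms by varying the rank.
We will use the exponential growth of free Lie algebras instead.
Throughout this section, $n\ge 16$, $d\ge 2$, and $c\ge 150$. We write
\[
  L:=\ff(\bd),\quad \ell_i:=\ell_i(\bd),\quad
  \Lambda_i:=\ell_1+\dotsb+\ell_i,\quad
  a:=\lfloor c/50\rfloor,\quad a_0:=\lfloor c/100\rfloor.
\]
Then \eqref{eq:ab} holds with $b:=\lfloor(c-12a-1)/2\rfloor$.

\subsection{Growth of free Lie algebras}

Witt's formula $i\ell_i=\sum_{j\mid i}\mu(j)d^{i/j}$, with $\mu$ the M\"obius
function, gives the familiar bounds $d^i/(2i)\le\ell_i\le d^i/i$.
Since $i/(i-t)\le t+1$ for $0\le t<i$, it follows that $\Lambda_i\le 4d^i/i$ and
\begin{equation}
  \label{eq:growth}
  \Lambda_{i-t}\le 8(t+1)\,d^{-t}\,\ell_i\qquad(0\le t<i).
\end{equation}

\begin{lemma}
  \label{lem:asymptotic}
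  Fix $d$ and a non-zero polynomial $Q=\sum_t e_tX^t\in\ZZ[X]$. There are
  $\gamma\ne 0$ and $s\ge 1$ such that
  $\sum_t e_t\Lambda_{m+t}\sim\gamma\,d^m/m^s$ as $m\to\infty$.
\end{lemma}
\begin{proof}
  We have $\ell_i=d^i/i+O(d^{i/2})$ and
  $\sum_{i=1}^m d^i/i=\int_0^d\frac{x^m-1}{x-1}\,\mathrm dx$. Hence,
  \[
    \sum_t e_t\Lambda_{m+t}
    =\int_{\sqrt d}^d\frac{Q(x)}{x-1}\,x^m\,\mathrm dx+O(md^{m/2}).
  \]
  Let $Q$ vanish to order $s-1$ at $d$. Substituting $x=d\exp(-y/m)$ and using
  dominated convergence, we see that the integral is asymptotic to a non-zero
  multiple of $d^m/m^s$.
\end{proof}

\subsection{An expansion with coefficients of bounded complexity}

Call a type \emph{heavy} if it has at most $2n$ entries, all greater than $a_0$.
Let $\cI$ be the set of integer sequences $I=(i_1,\dotsc,i_{2n})$ with
$a_0\le i_1\le\dotsb\le i_{2n}\le c$.
Let $Y_{a_0},\dotsc,Y_c$ be variables and write $Y_I:=Y_{i_1}\dotsb Y_{i_{2n}}$.
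Define rational numbers $C_I(p)$ by the polynomial identity
\begin{equation}
  \label{eq:CI}
  \sum_{I\in\cI}C_I(p)\,Y_I=\sum_{\bw\text{ heavy}}
  \frac{N^\circ(\bw)}{\Phi_{\bw}(\ff(\bw))}\;Y_c^{2n-r}
  \prod_{j=1}^r\bigl(Y_{w_j-1}-p^{b_j}Y_{w_j}\bigr).
\end{equation}
They do not depend on $d$.
Let $\fg=\ff(\bv)$ for any type $\bv$. A subalgebra of $\fg$ lies in
$\fg_{>a_0}$ if and only if all entries of its type exceed $a_0$.
Since $Y_c(\fg)=1$, Corollary~\ref{cor:hall} gives
\begin{equation}
  \label{eq:expansion}
  \comm(\fg_{>a_0})=\sum_{I\in\cI}C_I(p)\,Y_I(\fg).
\end{equation}
For $\fg=L$, we have $Y_I(L)=p^{2n\Lambda_c-\lambda(I)}$, where
\[
  \lambda(I):=\Lambda_{i_1}+\dotsb+\Lambda_{i_{2n}}.
\]
The commuting pairs that are missed by \eqref{eq:expansion} are rare.

\begin{lemma}
  \label{lem:error}
  $0\le\comm(L)-\comm(L_{>a_0})\le 2p^{2n\Lambda_c-\ell_{c-a_0}}$.
\end{lemma}
\begin{proof}
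  Suppose that the leading term of $x\in L\otimes A$ has weight $i\le a_0$.
  Let $\pi^\nu x'$, with $0\ne x'\in L_i$, be the first non-zero term in the
  $\pi$-adic expansion of that leading term.
  For $0\ne y\in L_{c-a_0}$, the coefficient of $\pi^\nu$ in the component of
  $[x,y]$ of weight $i+c-a_0\le c$ is $[x',y]$. This is non-zero by
  Lemma~\ref{lem:free}, because $i<c-a_0$.
  The centraliser of $x$ in $L\otimes A$ thus has codimension at least
  $\ell_{c-a_0}$. The same applies with the roles of the two entries of a pair
  exchanged.
\end{proof}

Let $\cF$ consist of the following affine functions of $I\in\ZZ^{2n}$:
\[
  i_j-a_0,\qquad \mu\cdot I,\qquad \mu\cdot I-c\qquad
  \bigl(1\le j\le 2n,\ \mu\in\ZZ^{2n},\ \textstyle\sum_j\card{\mu_j}\le 100\bigr).
\]
Their linear parts do not depend on $c$.
Call $I,I'\in\ZZ^{2n}$ \emph{similar} if the two values of each function in
$\cF$ are either equal, or both greater than $100$, or both less than $-100$.

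\begin{lemma}
  \label{lem:bounded}
  \quad
  \begin{enumerate}[label=(\roman*)]
  \item\label{bounded1}
    There are $B\ge 1$ and a non-zero $\Delta\in\ZZ[X]$, depending only on $n$,
    such that each $\Delta(p)C_I(p)$ is an integer of absolute value at most
    $p^B$.
  \item\label{bounded2}
    If $I\in\cI$ and $I'$ is similar to $I$, then $I'\in\cI$ and $C_{I'}=C_I$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\bw$ be heavy. The algebra $\ff(\bw)$ is the free Lie algebra of rank
  $r\le 2n$ modulo its components of multidegree $\mu$ with $\mu\cdot\bw>c$.
  As $w_j>c/100$, this includes all multidegrees with $\sum\mu_j\ge 100$.
  Hence, as functions of $p$, the quantities $N^\circ(\bw)$,
  $\Phi_{\bw}(\ff(\bw))$, and $b_j$ are determined by $r$ and the signs (positive,
  zero, or negative) of
  \begin{equation}
    \label{eq:signs}
    \mu\cdot\bw-c\quad\text{and}\quad\mu\cdot\bw-w_j\qquad
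    \bigl(\mu\in\ZZ_{\ge 0}^r,\ \textstyle\sum\mu_h\le 99,\ 1\le j\le r\bigr).
  \end{equation}
  Given $n$, there are only finitely many possibilities for these signs.

  Upon multiplying out \eqref{eq:CI}, the terms contributing to $C_I$ are indexed
  by the pairs $(\bw,\varepsilon)$, with $\bw$ heavy and
  $\varepsilon\in\{0,1\}^r$, such that
  $(w_1-\varepsilon_1,\dotsc,w_r-\varepsilon_r,c,\dotsc,c)$ is a rearrangement
  of $I$. The number of these pairs and $\dim\ff(\bw)$ are bounded in terms
  of~$n$. Part~\ref{bounded1} follows by taking $\Delta$ to be the product of
  all polynomials that occur as $\Phi_{\bw}(\ff(\bw))$.

  Let $I'$ be similar to $I$. Since $\cF$ contains $i_j-i_h$, $i_j-a_0$, and
  $i_j-c$, we have $I'\in\cI$. Moreover, $i_j\mapsto i'_j$ is a well-defined
  bijection between the sets of entries, and $i_j=c$ if and only if $i_j'=c$.
  Given a pair $(\bw,\varepsilon)$ for $I$, apply this bijection to the
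  $w_j-\varepsilon_j$ and add $\varepsilon$ again to obtain $\bw'$.
  Each number in \eqref{eq:signs}, and each $w_j-a_0$, is the value at $I$ of a
  function in $\cF$ plus an integer of absolute value at most $100$.
  The corresponding number for $\bw'$ is the value of the same function at $I'$
  plus the same integer. All these signs are thus preserved.
  Hence, $\bw'$ is a heavy type, and $(\bw',\varepsilon)$ contributes to $C_{I'}$
  what $(\bw,\varepsilon)$ contributes to $C_I$.
  By symmetry, this correspondence is a bijection, which proves \ref{bounded2}.
\end{proof}

\subsection{The leading wild coefficient}

Let $\cW$ be the set of those $I\in\cI$ for which $C_I$ is not finitely uniform.

\begin{lemma}
  \label{lem:wild}
  There exists $I\in\cW$ with $i_{2n}\le c-a$.
\end{lemma}
\begin{proof}
  By Corollary~\ref{cor:weighted}, there is $\fg=\ff(\bv)$, with all weights at
  least $a>a_0$, such that $\comm(\fg)$ is not finitely uniform.
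  Adjoin $m$ generators of weight $c-a+1$. They are central, so this multiplies
  $\comm(\fg)$ by $p^{2nm}$. It multiplies $Y_i(\fg)$ by $p^m$ if $i\le c-a$ and
  leaves $Y_i(\fg)$ unchanged otherwise.
  For fixed $p$ and varying $m$, both sides of \eqref{eq:expansion} are thus
  polynomials in $p^m$. Comparing the coefficients of $(p^m)^{2n}$, we obtain
  \[
    \comm(\fg)=\sum_{I\in\cI,\ i_{2n}\le c-a}C_I(p)\,Y_I(\fg).
  \]
  One of the $C_I$ in this sum is therefore not finitely uniform.
\end{proof}

Let $\lambda_0:=\min\{\lambda(I):I\in\cW\}$. For small $d$, different elements
of $\cI$ might have nearly the same value of $\lambda$. The following shows that
this does not happen at the minimum of $\lambda$ on $\cW$.

\begin{prop}
  \label{prop:gap}
  If $c$ is sufficiently large in terms of $n$, then exactly one $I\in\cW$
  satisfies $\lambda(I)\le\lambda_0+B$.
\end{prop}
\begin{proof}
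  We may assume that $\ell_i>2B$ for all $i\ge a_0$ and $d\ge 2$.

  First, let $d\ge 64n$. Given $I\ne I'$ in $\cI$, let $i$ be the largest number
  which occurs in them with different multiplicities. By \eqref{eq:growth},
  $\card{\lambda(I)-\lambda(I')}\ge\Lambda_i-2n\Lambda_{i-1}\ge\ell_i/2>B$.
  This leaves finitely many $d$, so we may fix $d$ and let $c\to\infty$.

  \textit{Step 1: near-minimal sequences are close to rational multiples of $c$.}
  Choose $\nu$ with the following property. Whenever the linear parts of some
  functions in $\cF$ have a non-zero common zero, they have one in $\ZZ^{2n}$
  with entries of absolute value at most $\nu$.
  Choose an integer $\tau\ge 100\nu+100$ with
  $16n(\tau-\nu+1)2^{\nu-\tau}\le 1/2$. Both numbers depend only on $n$.

  Let $I\in\cW$ with $\lambda(I)\le\lambda_0+B$. Let $\cF_I$ consist of the
  functions in $\cF$ whose absolute value at $I$ is at most $\tau$.
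  Suppose that their linear parts have a common zero $v\ne 0$, chosen as above.
  Let $j$ be maximal with $v_j\ne 0$. Replacing $v$ by $-v$ if necessary, we may
  assume that $v_j<0$.
  By the choice of $\tau$, the sequence $I+v$ is similar to $I$. Hence,
  $I+v\in\cW$ by Lemma~\ref{lem:bounded}\ref{bounded2}.
  If $v_h>0$, then $h<j$ and the function $i_j-i_h$ is not in $\cF_I$, whence
  $i_h+v_h\le i_j-\tau+\nu$. By \eqref{eq:growth},
  \[
    \lambda(I+v)\le\lambda(I)-\ell_{i_j}+2n\Lambda_{i_j-\tau+\nu}
    \le\lambda(I)-\tfrac12\ell_{i_j}<\lambda_0,
  \]
  which is impossible.
  So $\cF_I$ contains $2n$ functions with linearly independent linear parts.
  Solving for $I$, we find that $I=c\rho+O(1)$. Here $\rho$ belongs to a finite
  subset of $\QQ^{2n}$ which, like the implied constant, depends only on $n$.

  \textit{Step 2: such sequences are far apart.}
  Let $I\ne I'$ both be of this form. Then
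  \[
    \lambda(I)-\lambda(I')
    =\sum_\sigma\sum_t e_{\sigma,t}\,\Lambda_{\lfloor\sigma c\rfloor+t}.
  \]
  Here $\sigma$ ranges over a fixed finite set of positive rationals, the
  integers $t$ and $e_{\sigma,t}$ are bounded independently of $c$, and not all
  $e_{\sigma,t}$ vanish.
  Let $\sigma$ be maximal such that some $e_{\sigma,t}\ne 0$.
  There are only finitely many possibilities for $(e_{\sigma,t})_t$.
  By Lemma~\ref{lem:asymptotic}, the corresponding inner sum has absolute value
  at least $d^{\sigma c}c^{-O(1)}$. The other inner sums are $O(d^{\sigma'c})$
  with $\sigma'<\sigma$.
  Hence, $\card{\lambda(I)-\lambda(I')}>B$ for large $c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:wild} and \eqref{eq:growth},
\[
  \lambda_0\le 2n\Lambda_{c-a}\le 16n(a-a_0+1)\,2^{a_0-a}\,\ell_{c-a_0}.
\]
We may thus choose $c_0(n)$ such that for all $c\ge c_0(n)$ and $d\ge 2$,
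Proposition~\ref{prop:gap} applies and
$\lambda_0+\deg\Delta<\ell_{c-a_0}$.
Fix such $c$ and $d$, and let $I_0$ be the element of $\cW$ with
$\lambda(I_0)=\lambda_0$.

Suppose that $p\mapsto\concnt(\sF_{c,d}(\ZZ/p^n\ZZ))$ is finitely uniform.
By \eqref{eq:transfer}, so is $\comm(L)$, and hence so is
\[
  \phi(p):=\Delta(p)\,p^{\lambda_0-2n\Lambda_c}
  \Bigl(\comm(L)-\sum_{I\in\cI\setminus\cW}C_I(p)\,Y_I(L)\Bigr).
\]
By \eqref{eq:expansion}, Lemma~\ref{lem:error},
Lemma~\ref{lem:bounded}\ref{bounded1}, and Proposition~\ref{prop:gap},
\[
  \phi(p)=\Delta(p)C_{I_0}(p)+O(1/p)\qquad(p\to\infty).
\]
Every rational function is the sum of a polynomial and a term of size $O(1/p)$.
For all large $p$, the integer $\Delta(p)C_{I_0}(p)$ is therefore within
$O(1/p)$ of the value at $p$ of one of finitely many polynomials in $\QQ[X]$.
These values have bounded denominators, so for large $p$, the difference is
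zero. Hence, $C_{I_0}$ is finitely uniform, contrary to $I_0\in\cW$. \qed

\end{document}
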